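\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The inverse eigenvalue problem of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
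\maketitle

\begin{abstract}
If a real symmetric matrix has the strong spectral property and eigenvalue multiplicities $m_1,\ldots,m_q$, then its graph has at least $\sum_i\binom{m_i}{2}$ edges. We prove that for random graphs this is asymptotically the only restriction. For $p\geq C(\eps)\log n/n$, with probability tending to one, $G=G(n,p)$ realizes with the strong spectral property \emph{every} spectrum that satisfies $\sum_i\binom{m_i}{2}\leq(1-\eps)|E(G)|$, whatever the values and the order of the eigenvalues. This solves the strong form of the inverse eigenvalue problem asymptotically for almost all graphs.

It follows that almost every graph allows a matrix with three distinct eigenvalues, and that for fixed $p>1/2$ the random graph is the pattern of a symmetric orthogonal matrix. The proof finds liberation sets of direct sums with many summands by treating the solutions of $AY=YB$ as an erasure code.
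\end{abstract}

\noindent{\bf Keywords:} Inverse eigenvalue problem; Strong spectral property; Liberation set; Random graph; Minimum number of distinct eigenvalues.

\medskip
\noindent{\bf AMS subject classifications:} 05C50, 05C80, 15A18, 15A29.

\section{Introduction}

For a simple graph $G$ on $n$ vertices, write $\mptn(G)$ for the set of real symmetric matrices of order $n$ whose nonzero off-diagonal entries are exactly those indexed by edges of $G$. The \emph{inverse eigenvalue problem of a graph} (IEP-$G$) asks which spectra occur in $\mptn(G)$.

Complete answers are known for very small graphs and for special families such as paths, cycles, complete graphs and certain trees; see \cite{HLS}. Much of the recent progress rests on the strong spectral property (SSP) of \cite{BFHHLS}. A spectrum realized with the SSP passes to all spanning supergraphs, so it is natural to ask which spectra a graph realizes with the SSP. One necessary condition is a dimension count \cite{BFHHLS}. If $A\in\mptn(G)$ has multiplicities $m_1,\ldots,m_q$, then the symmetric matrices commuting with $A$ form a space of dimension $n+\sum_i\binom{m_i}{2}$. The SSP says that each of them is determined by its entries on the diagonal and on the edges. Hence
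\begin{equation}\label{eq:count}
\sum_{i=1}^q\binom{m_i}{2}\leq |E(G)|.
\end{equation}

We show that \eqref{eq:count} is asymptotically sufficient for the binomial random graph $G(n,p)$, at every density down to a constant multiple of the connectivity threshold. The case $p=1/2$ is a statement about almost all graphs.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that, if $C\log n/n\leq p=p(n)\leq1$, then $G=G(n,p)$ has the following property with probability tending to one. For all distinct real numbers $\lambda_1,\ldots,\lambda_q$ and all positive integers $m_1,\ldots,m_q$ with sum $n$ and
\[\sum_{i=1}^q\binom{m_i}{2}\leq(1-\eps)|E(G)|,\]
there is a matrix in $\mptn(G)$ with the SSP and spectrum $\{\lambda_1^{(m_1)},\ldots,\lambda_q^{(m_q)}\}$.
\end{theorem}

For example, every spectrum whose multiplicities are at most $(1-\eps)pn$ is realized. Let $q(G)$ be the minimum number of distinct eigenvalues of a matrix in $\mptn(G)$ \cite{AACFMN}, and let $q_S(G)$ be the minimum over matrices with the SSP. Theorem~\ref{thm:main} shows that almost every graph has $q(G)\leq3$ and that $q(G(n,p))=2$ for fixed $p>1/2$. It also determines $q_S(G(n,p))$ for every fixed $p$ whose reciprocal is not an integer; see Corollary~\ref{cor:q}.

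The closest earlier work concerns a single multiple eigenvalue. Lov\'asz, Saks and Schrijver \cite{LSS} showed that one multiplicity can be as large as the vertex connectivity, and Hall \cite{Hall} replaced connectivity by minimum degree. Hall, Hogben, Martin and Shader \cite{HHMS} gave upper and lower bounds for the maximum multiplicity of a random graph. These results do not prescribe the rest of the spectrum. For complete spectra, generic eigenvectors have been used to treat joins by Levene, Oblak and \v{S}migoc \cite{LeOS}, and to treat direct sums of two matrices with a common eigenvalue by Lin, Oblak and \v{S}migoc \cite{LOS}.

Our starting point is the liberation set of \cite{LOS}. We cut the graph into small pieces, share the spectrum among them, and take a direct sum. By Section~\ref{sec:sum}, it is then enough that for any two summands $A$ and $B$, a solution of $AY=YB$ is determined by its entries on the edges between the two pieces, with one edge to spare. We show that slightly more random entries than the dimension of the solution space suffice. This is done for three kinds of pieces, listed in Table~\ref{table}. For complete graphs we adapt the method by which Kudekar et al.~\cite{KKMPSU} proved that highly symmetric codes achieve capacity on the erasure channel; see also \cite{PSZ} for tensor codes. Section~\ref{sec:random} completes the proof.

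\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Density & Pieces & Reference\\
\hline
$p\geq p_0$ & complete graphs & Section~\ref{sec:complete}\\
$(\log n)^{-3/2}\leq p<p_0$ & powers of paths & Section~\ref{sec:band}\\
$C\log n/n\leq p<(\log n)^{-3/2}$ & linked paths & Section~\ref{sec:linked}\\
\hline
\end{tabular}
\caption{The pieces used in the proof. Here $p_0$ is a small constant depending on $\eps$.}
\label{table}
\end{table}

\subsection{Notation and terminology}

A \emph{spectrum} is a finite multiset $\sigma$ of real numbers. Its \emph{members} are counted with multiplicity, and there are $|\sigma|$ of them. We write $m_\sigma(\lambda)$ for the multiplicity of the value $\lambda$, $m(\sigma)$ for the largest multiplicity, and
\[\ip{\sigma}{\tau}:=\sum_\lambda m_\sigma(\lambda)m_\tau(\lambda).\]
A spectrum is \emph{simple} if $m(\sigma)=1$.

A statement holds for a \emph{generic} point of an irreducible real algebraic set if it holds outside a proper algebraic subset. Products of irreducible sets are irreducible, so finitely many generic statements about points, or pairs of points, of several such sets can be satisfied at once. A lower bound on the rank of a matrix of polynomials holds generically as soon as it holds at one point.

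A \emph{$p$-random} subset contains each element independently with probability $p$. We write \emph{a.a.s.} for ``with probability tending to one as $n\to\infty$''. The Chernoff bounds, including the hypergeometric case, and the bounded differences inequality are used as in \cite[Chapter~2]{JLR}.

\subsection{Preliminaries}

Let $H$ be a spanning supergraph of $G$ and $A\in\mptn(G)$. Then $A$ has the \emph{SSP with respect to $H$} if no nonzero symmetric matrix commutes with $A$ and vanishes on the diagonal and on $E(H)$. For $H=G$ this is the \emph{SSP}. A diagonal matrix with simple spectrum has the SSP, and so does every matrix in $\mptn(K_n)$.

\begin{theorem}[Supergraph Lemma \cite{BFHHLS}]\label{thm:super}
If $A\in\mptn(G)$ has the SSP and $H$ is a spanning supergraph of $G$, then arbitrarily close to $A$ there are matrices in $\mptn(H)$ with the SSP and the same spectrum as $A$.
\end{theorem}

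The next result is the form given in \cite{LOS} of the Matrix Liberation Lemma of \cite{BBFHHLSY}. A set $\beta$ satisfying its hypothesis is an \emph{SSP liberation set} of $A$.

\begin{theorem}[\cite{BBFHHLSY,LOS}]\label{thm:lib}
Let $A\in\mptn(G)$ and let $\beta$ be a nonempty set of nonedges of $G$. If $A$ has the SSP with respect to $G+(\beta\setminus\{e\})$ for every $e\in\beta$, then some matrix in $\mptn(G+\beta)$ has the SSP and the same spectrum as $A$.
\end{theorem}

We need two results on thresholds. The equality in the first is the Margulis--Russo formula.

\begin{theorem}[Talagrand \cite{Tal}]\label{thm:tal}
There is an absolute constant $c_0>0$ with the following property. Let $\mathcal F$ be a nontrivial increasing family of subsets of a finite set, and let $\beta$ be $x$-random, $0<x<1$. Put $g(x)=\Prob(\beta\in\mathcal F)$, and let $I_f(x)$ be the probability that exactly one of $\beta\cup\{f\}$ and $\beta\setminus\{f\}$ is in $\mathcal F$. Then
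\[g'(x)=\sum_f I_f(x)\geq c_0\,g(x)(1-g(x))\log\frac{1}{\max_f I_f(x)}.\]
\end{theorem}

\begin{theorem}[Frankston, Kahn, Narayanan and Park \cite{FKNP}]\label{thm:fknp}
There is an absolute constant $K$ with the following property. Let $H$ be a graph on $n$ vertices and $\kappa\leq n$. Suppose a uniformly random copy of $H$ in $K_n$ contains each edge set $S$ with probability at most $\kappa^{-|S|}$. If $p\geq K\log n/\kappa$, then a.a.s.\ $G(n,p)$ contains a copy of $H$.
\end{theorem}

\section{Direct sums with many summands}\label{sec:sum}

Let $A$ and $B$ be symmetric matrices with spectra $\sigma$ and $\tau$. The space $\R(A,B):=\{Y: AY=YB\}$ is spanned by the products ${\bf x}{\bf y}\trans$, where ${\bf x}$ and ${\bf y}$ are eigenvectors of $A$ and $B$ for the same eigenvalue. Its dimension is $\ip{\sigma}{\tau}$; see \cite[Section~3]{LOS}. A \emph{position} is a pair consisting of a row index and a column index of $Y$.

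\begin{definition}
For a set $\beta$ of positions, let $\R_\beta(A,B)$ consist of the matrices in $\R(A,B)$ that vanish on $\beta$. We say that $\beta$ \emph{separates} $(A,B)$ if $\R_\beta(A,B)=\{O\}$, and that $\beta$ \emph{liberates} $(A,B)$ if $\beta\setminus\{e\}$ separates $(A,B)$ for every position $e$.
\end{definition}

Separation is a full rank condition, so it is open in both the Euclidean and the Zariski topology. If $A$ is a direct sum, it can be checked for each block of rows on its own. If $B$ is diagonal, then column $j$ of any $Y\in\R(A,B)$ lies in $\ker(A-b_{jj}I)$.

\begin{lemma}\label{lem:glue}
Let $V_1,\ldots,V_N$ partition $V(G)$. For each $a$, let $\Gamma_a$ be a spanning subgraph of $G[V_a]$ and let $A_a\in\mptn(\Gamma_a)$ have the SSP. Suppose that for all $a\neq b$ the edges of $G$ between $V_a$ and $V_b$ liberate $(A_a,A_b)$. Then $G$ realizes the spectrum of $A=A_1\oplus\cdots\oplus A_N$ with the SSP.
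\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the $\Gamma_a$, let $\beta$ be the set of edges of $G$ between different parts, and let $\beta'$ arise from $\beta$ by deleting at most one edge. Suppose a symmetric matrix $X$ commutes with $A$ and vanishes on the diagonal and on $E(\Gamma)\cup\beta'$. Its diagonal blocks vanish because each $A_a$ has the SSP. Its $(a,b)$ block lies in $\R(A_a,A_b)$ and vanishes on a separating set, so it is zero. Thus $A$ has the SSP with respect to $\Gamma+\beta'$. Now apply Theorem~\ref{thm:lib} if $\beta\neq\emptyset$, and then Theorem~\ref{thm:super}.
\end{proof}

\begin{remark}\label{rem:delete}
For random sets, liberation costs little more than separation. If $\beta$ is a $p$-random subset of $M$ positions and $p<1$, then $\beta\setminus\{e\}$ is distributed as $\beta$ conditioned on $e\notin\beta$. Hence, for any family $\mathcal F$,
\[\Prob(\beta\setminus\{e\}\in\mathcal F\text{ for some }e)\leq\frac{M}{1-p}\,\Prob(\beta\in\mathcal F).\]
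\end{remark}

Let $\V(H,\sigma)$ be the real algebraic set of symmetric matrices with spectrum $\sigma$ that vanish on the nonedges of $H$. It is the intersection of a linear space with the nonsingular set of all symmetric matrices with spectrum $\sigma$. The normal space of the latter at $A$ consists of the symmetric matrices commuting with $A$ \cite{BFHHLS}. So if $A$ has the SSP with respect to $H$, the intersection is transversal at $A$. Then $A$ is a nonsingular point, and \emph{it lies on exactly one irreducible component of $\V(H,\sigma)$} \cite[Section~3.3]{BCR}. This gives the following version of a theorem of Monfared and Shader \cite{MS}.

\begin{lemma}\label{lem:simple}
Let $H$ be connected and $\sigma$ simple. One irreducible component $\Z(H,\sigma)$ of $\V(H,\sigma)$ contains all diagonal matrices with spectrum $\sigma$, and no other component contains any. A generic member of $\Z(H,\sigma)$ lies in $\mptn(H)$, has the SSP, and has only nowhere zero eigenvectors.
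\end{lemma}

\begin{proof}
Each of the diagonal matrices has the SSP, so it lies on exactly one component. Conjugating it by the rotations in the coordinate plane of an edge $\{i,j\}$ traces a circle in $\V(H,\sigma)$. This circle is irreducible and contains the diagonal matrix with entries $i$ and $j$ exchanged. As $H$ is connected, all the diagonal matrices lie on the same component. The circles show that no edge entry vanishes identically on it. The spectral projections are polynomials in the matrix, and each of their diagonal entries is nonzero at a suitable diagonal matrix. Finally, the SSP with respect to $H$ is a full rank condition that holds at the diagonal matrices.
\end{proof}

In Sections~\ref{sec:complete}--\ref{sec:linked}, the sizes of $\sigma$ and $\tau$ are fixed numbers in $\{k,k+1\}$, the number of positions is $M=|\sigma||\tau|$, and $k$ is large. The \emph{type} of $(\sigma,\tau)$ records which members of the two increasing lists are equal to each other. There are at most $(2k+2)^{2k+2}=\exp(O(k\log k))$ types.

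\section{Complete graphs as pieces}\label{sec:complete}

The symmetric matrices with spectrum $\sigma$ form an orbit of the special orthogonal group, which is irreducible. In this section ``generic'' refers to these orbits. If $\sigma$ has at least two values, then a generic $A$ has a complete graph. Moreover,
\begin{equation}\label{eq:zeros}
\text{a vector in $\ker(A-\lambda I)$ with at least $m_\sigma(\lambda)$ zero entries is zero.}
\end{equation}
Indeed, for each set of $m_\sigma(\lambda)$ coordinates this is a rank condition that holds at a diagonal matrix.

Write $\R_\beta$ for $\R_\beta(A,B)$ at a generic pair, and $d(\beta)$ for its dimension. The function $d$ depends only on the type of $(\sigma,\tau)$, and it is invariant under permutations of the rows and of the columns. The \emph{support} of $\R_\beta$ is the set of positions at which some member of $\R_\beta$ is nonzero, that is, the set of $e$ with $d(\beta\cup\{e\})<d(\beta)$. We first show that the support is small. The estimate of the mean in the proof follows \cite{KKMPSU}.

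\begin{lemma}\label{lem:area}
Fix $\gamma,\eta>0$. Let $\beta$ be $p$-random, where $p\geq\ip{\sigma}{\tau}/M+3\gamma$. With probability $1-\exp(-\Omega(k^2))$, uniformly in $\sigma$ and $\tau$, the support of $\R_\beta$ has at most $\eta^2k^2$ positions.
\end{lemma}

\begin{proof}
Put $R=\ip{\sigma}{\tau}/M$ and let $\beta_x$ be $x$-random. For a position $e$, let $g(x)$ be the probability of the increasing event that all members of $\R_{\beta_x\setminus\{e\}}$ vanish at $e$. By symmetry $g$ does not depend on $e$. Adding $e$ to $\beta_x\setminus\{e\}$ lowers $d$ by one precisely when this event fails. Therefore $\frac{d}{dx}\mathbb E\,d(\beta_x)=-M(1-g(x))$, and
\[\mathbb E\,d(\beta_x)=M\int_x^1(1-g(y))\,dy,\qquad \int_0^1(1-g(y))\,dy=R.\]
Since $g$ is nondecreasing, $(R+\gamma)(1-g(R+\gamma))\leq R$, and so $g(R+\gamma)\geq\gamma$.

Under the permutations of rows and columns that fix $e$, every other position has an orbit of size at least $k-1$. Thus $\max_fI_f\leq g'/(k-1)$ in Theorem~\ref{thm:tal}. Either $g'\geq\sqrt{k-1}$ or $\max_fI_f\leq1/\sqrt{k-1}$. In both cases
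\[g'\geq c_1g(1-g)\log k\]
with an absolute constant $c_1>0$. Integrating the derivative of $\log(g/(1-g))$ gives $1-g(R+2\gamma)\leq k^{-c_1\gamma}/\gamma$, a bound that is trivial if $g\equiv1$. Hence $\beta'=\beta_{R+2\gamma}$ satisfies $\mathbb E\,d(\beta')=o(M)$. Changing one position changes $d$ by at most one, so for every fixed $\delta>0$ and large $k$,
\[\Prob(d(\beta')>\delta M)\leq\exp(-\delta^2M/2).\]

We may assume $\beta\supseteq\beta'\cup\beta''$, where $\beta''$ is $\gamma$-random and independent of $\beta'$. Fix $\beta'$ with $d(\beta')\leq\delta M$. Then $\R_{\beta'\cup\beta''}=\R_{\beta'\cup T}$ for some set $T$ of at most $\delta M$ positions, and $\beta''$ avoids the support of this space. By a union bound over $T$, the probability that the support has more than $\eta^2k^2$ positions is at most
\[\sum_{j\leq\delta M}\binom Mj(1-\gamma)^{\eta^2k^2}.\]
This is $\exp(-\Omega(k^2))$ if $\delta$ is small enough in terms of $\gamma$ and $\eta$.
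\end{proof}

A small support need not be empty.

\begin{example}
Let $A$ and $B$ be generic orthogonal projections, neither zero nor the identity, and let $E^{i,j}$ be a matrix unit. Then $Y=AE^{i,j}+E^{i,j}B-E^{i,j}$ is nonzero and satisfies $AY=AE^{i,j}B=YB$. It is supported on row $i$ and column $j$, so a set that misses this row and this column does not separate $(A,B)$.
\end{example}

The next lemma shows that obstacles of this kind are the only ones.

\begin{lemma}\label{lem:small}
Fix $0<\eta\leq1/20$ and put $u=\lceil\eta k\rceil$. Suppose $m(\sigma),m(\tau)\leq k-u$, and $|m_\sigma(\lambda)-m_\tau(\lambda)|\leq1$ for all $\lambda$. Suppose the support $F$ of $\R_\beta$ has at most $u^2$ positions. Then $\R_\beta=\{O\}$, provided that
\begin{enumerate}
\item[\rm(1)] the two largest multiplicities of $\sigma$ have sum at most $k-3u$, or
\item[\rm(2)] every column contains at least $6u$ positions of $\beta$.
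\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find one pair $(A,B)$ with spectra $\sigma$ and $\tau$ for which no nonzero member of $\R(A,B)$ is supported in $F$, since the same then holds generically. Call a row or column \emph{heavy} if it has more than $u$ positions in $F$, and \emph{light} otherwise. There are fewer than $u$ heavy rows and fewer than $u$ heavy columns.

Let $\lambda_0$ be a most frequent value of $\sigma$. Choose an inclusion-minimal set $L$ of values other than $\lambda_0$ with $\sum_{\lambda\in L}m_\tau(\lambda)\geq u$, and fix $\lambda_1\in L$. The values in $L\setminus\{\lambda_1\}$ have total multiplicity less than $u$ in $\tau$. So in $\sigma$ each of them has multiplicity at most $u$, and their total multiplicity is at most $2u$.

We claim that there are a submultiset $\sigma'\subseteq\sigma$ and a set $J$ of $|\sigma'|$ rows, containing all heavy rows, such that
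\begin{enumerate}
\item[(a)] $m(\sigma')\leq|\sigma'|-u$, and
\item[(b)] every column has at least $\max_{\lambda\in L}m_{\sigma'}(\lambda)$ positions of $\beta$ in the rows $J$.
\end{enumerate}
In case (1), obtain $\sigma'$ by deleting all members with value in $L$. Then
\[|\sigma'|-m(\sigma')\geq k-m_\sigma(\lambda_0)-m_\sigma(\lambda_1)-2u\geq u,\]
and (b) holds for any $J$. In case (2), obtain $\sigma'$ by lowering the multiplicity of $\lambda_1$ to $u$ if it exceeds $u$. Then (a) holds, $|\sigma'|\geq|\sigma|/2$, and the maximum in (b) is at most $u$. Complete the heavy rows to a set $J$ uniformly at random. Each row belongs to $J$ with probability at least $1/3$, so a given column violates (b) with probability $\exp(-\Omega(u))$. A union bound over the columns proves the claim.

Let $A'$ be generic with spectrum $\sigma'$, indexed by $J$. Let $B_0$ be diagonal with spectrum $\tau$, with values from $L$ in all heavy columns. Suppose $Y'\in\R(A',B_0)$ is supported in $F$, which is disjoint from $\beta$. By \eqref{eq:zeros}, its light columns vanish because of (a), and its heavy columns vanish because of (b). Thus $Y'=O$, and this conclusion persists when $B_0$ is replaced by a generic $B$.

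Finally, let $A$ be the direct sum of $A'$ and a diagonal matrix with spectrum $\sigma\setminus\sigma'$, and let $Y\in\R(A,B)$ be supported in $F$. Its rows in $J$ vanish by the previous paragraph. Every other row is light and lies in $\ker(B-\lambda I)$ for some $\lambda$. It has at least $k-u\geq m(\tau)$ zero entries, so it vanishes by \eqref{eq:zeros}.
\end{proof}

\begin{proposition}\label{prop:complete}
Fix $0<p<1$ and $\gamma>0$. Consider all pairs $(\sigma,\tau)$ such that $\ip\sigma\sigma,\ip\tau\tau\leq(p-3\gamma)k^2$ and $|m_\sigma(\lambda)-m_\tau(\lambda)|\leq1$ for all $\lambda$. There is $c>0$ such that the probability that a $p$-random set fails to liberate a generic pair of matrices, for at least one such $(\sigma,\tau)$, is at most $\exp(-ck^2)$ if $p\leq1/2$, and at most $(4+c)^{-k}$ if $p>1/2$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:delete} it is enough to treat separation. Choose a positive $\eta<\min\{1/20,\gamma,1-\sqrt p\}$ and put $u=\lceil\eta k\rceil$. Then $m(\sigma),m(\tau)\leq\sqrt p\,k\leq k-u$. By the Cauchy--Schwarz inequality, $\ip\sigma\tau\leq(p-3\gamma)M$. By Lemma~\ref{lem:area} and a union bound over the types, all the supports have at most $u^2$ positions with probability $1-\exp(-\Omega(k^2))$.

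If $p\leq1/2$, the two largest multiplicities of $\sigma$ have sum at most $\sqrt{2\ip\sigma\sigma}\leq(1-3\gamma)k\leq k-3u$, so Lemma~\ref{lem:small}(1) applies. If $p>1/2$, then Lemma~\ref{lem:small}(2) or its transpose applies, unless some row and some column each have fewer than $6u$ positions in $\beta$. This has probability at most
\[(k+1)^2\binom{2k-1}{12u}(1-p)^{2k-1-12u}.\]
Since $(1-p)^2<1/4$, the required bound follows when $\eta$ is small enough.
\end{proof}

\section{Powers of paths as pieces}\label{sec:band}

Let $t\leq k$. The graph $P^t$ on the vertices $1,\ldots,|\sigma|$ joins $i$ and $j$ when $0<|i-j|\leq t$. Its \emph{strands} are the residue classes modulo $t$. Each strand induces a path with at most $2k/t$ vertices, and every union of strands induces a connected graph.

\begin{lemma}\label{lem:bandssp}
Every $A\in\mptn(P^t)$ has the SSP.
\end{lemma}

\begin{proof}
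Let $X$ be symmetric and commute with $A$. Suppose $x_{ij}=0$ whenever $|i-j|<d$, where $d>t$. The $(i,i+d-t)$ entry of $AX=XA$ reads
\[a_{i,i-t}\,x_{i-t,i-t+d}=x_{i,i+d}\,a_{i+d,i+d-t},\]
where the left side is absent for $i\leq t$. By induction on $i$, all $x_{i,i+d}$ vanish. Induction on $d$, starting from $t+1$, finishes the proof.
\end{proof}

Let $\B(\sigma)$ be the set of matrices in $\V(P^t,\sigma)$ whose entries $a_{i,i+t}$ are all nonzero. We parametrize it by the block Lanczos process \cite{GVL}. Put $\Lambda=\diag(\sigma)$. For a real $|\sigma|\times t$ matrix $X$, let $K(X)$ consist of the first $|\sigma|$ columns of $(X,\Lambda X,\Lambda^2X,\ldots)$. If $K(X)$ is invertible, apply the Gram--Schmidt process to its columns to get an orthogonal matrix $Q$, and put $A(X)=Q\trans\Lambda Q$. Since $\Lambda$ sends column $j$ of $K(X)$ to column $j+t$, we have $A(X)\in\B(\sigma)$.

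Conversely, let $A=Q\trans\Lambda Q\in\B(\sigma)$ with $Q$ orthogonal, and let $X$ consist of the first $t$ columns of $Q$. Then $Q\trans K(X)$ is upper triangular and invertible. Hence $A$ equals $A(X)$ up to conjugation by a diagonal matrix of signs.

Let $W(X)$ be the matrix of unnormalized Gram--Schmidt vectors, each multiplied by the Gram determinant of the preceding columns of $K(X)$. Its columns are positive multiples of those of $Q$. Its $j$th column is a polynomial of degree $2j-1$ in the entries of $K(X)$. Define $B(X')$ and $W'(X')$ in the same way for $\tau$. Let $\Phi$ be the matrix with entries
\[\Phi_{(i,j),(a,b)}=W(X)_{a,i}\,W'(X')_{b,j},\]
whose rows are the positions $(i,j)$ and whose columns are the pairs $(a,b)$ with $\sigma_a=\tau_b$. Then
\begin{equation}\label{eq:phi}
\text{$\beta$ separates $(A(X),B(X'))$}\iff\text{the rows of $\Phi$ in $\beta$ have rank $\ip\sigma\tau$.}
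\end{equation}
For a fixed type, the entries of $\Phi$ are polynomials in $X$, $X'$ and the eigenvalues, of degree at most $6k^2$ in the eigenvalues. In this section ``generic'' refers to the choice of $X$ and $X'$. By \eqref{eq:phi}, a set that separates one pair in $\B(\sigma)\times\B(\tau)$ separates a generic pair.

\begin{lemma}\label{lem:split}
If a spectrum $\rho$ satisfies $|\rho|\geq2m(\rho)S$, then it can be split into simple spectra of any prescribed sizes that are at most $S$ and have sum $|\rho|$.
\end{lemma}

\begin{proof}
Choose a splitting with these sizes that minimizes the number of pairs of equal members lying in one part. Suppose $\lambda$ occurs twice in a part $T$. Fewer than $m(\rho)S$ members lie in parts that contain $\lambda$, and fewer than $m(\rho)S$ members have a value that occurs in $T$. Some member is of neither kind. Exchanging it with a copy of $\lambda$ in $T$ contradicts minimality.
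\end{proof}

\begin{lemma}\label{lem:mds}
Let $0<\eta\leq1/2$ and $\delta=\eta^2/20$. If $m(\sigma),m(\tau)\leq\delta t$, then a generic $A(X)$ lies in $\mptn(P^t)$, and every set $\beta$ of at least $\eta M$ positions separates a generic pair $(A(X),B(X'))$.
\end{lemma}

\begin{proof}
Partition the strands into groups of at most $5/\eta$ strands. Each group has at most $S=10k/(\eta t)$ vertices, and $2\delta tS\leq k$. By Lemma~\ref{lem:split} we can split $\sigma$ into simple spectra, one for each group. On each group $T$ take a generic matrix $A_T$ from Lemma~\ref{lem:simple}, for the subgraph of $P^t$ induced by $T$. The direct sum of the $A_T$ belongs to $\B(\sigma)$. Any edge $\{i,j\}$ can be placed inside a group. So the $(i,j)$ entry of $W(X)\trans\Lambda W(X)$ is a nonzero polynomial, which proves the first assertion.

Call a row \emph{good} if it has at least $\eta|\tau|/2$ positions in $\beta$. There are at least $\eta k/2$ good rows, and they meet at least $\eta t/4$ strands. We can therefore choose the groups so that each contains a good row. It remains to show, for each group $T$, that the positions of $\beta$ in the rows $T$ separate $(A_T,B)$ for some $B\in\B(\tau)$. As in \eqref{eq:phi}, they then do so for a generic $B(X')$, which serves all groups at once.

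Let $i\in T$ be good. Choose a set $Z$ of $\lceil\eta k/2\rceil$ columns $j$ with $(i,j)\in\beta$. Let $\tau'$ consist of the members of $\tau$ that are eigenvalues of $A_T$, so that $|\tau'|\leq S\delta t=\eta k/2$. Pad $\tau'$ to size $|Z|$ with new distinct numbers. Since $|Z|\geq4\delta k$, Lemma~\ref{lem:split} places the padded spectrum on $Z$ with no repetition in any strand. Discard the padding. The remaining members of $\tau$ number at least $k/2\geq4\delta k$, so they can be placed on the remaining columns in the same way.

We have obtained a diagonal matrix $B_0$ with spectrum $\tau$ that has distinct entries on each strand and has all of $\tau'$ in $Z$. If $Y\in\R(A_T,B_0)$, then its columns outside $Z$ vanish, and each of its other columns is zero or nowhere zero. So if $Y$ vanishes on $\{i\}\times Z$, then $Y=O$. By Theorem~\ref{thm:super}, applied to each strand, $B_0$ is a limit of matrices in $\B(\tau)$. Since separation is an open condition, the required $B$ exists.
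\end{proof}

For one pair of spectra, Lemma~\ref{lem:mds} says that each new random position raises the rank in \eqref{eq:phi} with probability at least $1-\eta$, until the rank is full. However, the rank depends on the eigenvalues and not only on the type. The next lemma handles all eigenvalues at once.

\begin{lemma}\label{lem:uniform}
Let $\mathbb F$ be an algebraically closed field. Let $\Phi(z)$ be an $M\times D$ matrix of polynomials of degree at most $d$ in $z\in\mathbb F^r$, where $d,D\geq1$. Let $U$ be the set of points $z$ at which every set of at least $\eta M$ rows has rank $D$. Choose rows $e_1,\ldots,e_L$ independently and uniformly. The probability that they have rank less than $D$ at some point of $U$ is at most
\[\big((L+1)dD\big)^r\;\Prob\big(\mathrm{Bin}(L,\eta)>L-D-r\big).\]
\end{lemma}

\begin{proof}
For an irreducible variety $V\subseteq\mathbb F^r$, let $\rho_i(V)$ be the generic rank on $V$ of the rows $e_1,\ldots,e_i$. Consider the following random procedure. Set $r$ alarms independently and uniformly in $\{1,\ldots,L+1\}$, and start with $V=\mathbb F^r$. At step $i\leq L$, reveal $e_i$, and call the step \emph{idle} if $V$ meets $U$ and $\rho_i(V)=\rho_{i-1}(V)<D$. Then do the following once for each alarm set to $i$. Take the first minor $f$ of order $\rho_i(V)$ in the rows $e_1,\ldots,e_i$ that is not identically zero on $V$. Replace $V$ by an irreducible component $V'$ of $V\cap\{f=0\}$, chosen with probability $\deg V'/(dD\deg V)$. By the B\'ezout inequality \cite{Heintz} these probabilities have sum at most one. With the remaining probability, stop.

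Suppose $V$ meets $U$ and $\rho_{i-1}(V)<D$. The rows that would not raise the generic rank have rank less than $D$ throughout $V$, so there are fewer than $\eta M$ of them. Thus, given the past, each step is idle with probability at most $\eta$. The number of idle steps is therefore stochastically dominated by $\mathrm{Bin}(L,\eta)$.

Now fix rows $e_1,\ldots,e_L$ that have rank less than $D$ at a point $z\in U$. We describe a run in which $z\in V$ throughout and $\rho_i(V)=\rho_i(\{z\})$ at the end of step $i$. As long as $\rho_i(V)>\rho_i(\{z\})$, the minor $f$ vanishes at $z$, so we use an alarm and pass to a component containing $z$. Each passage lowers the dimension, so $r$ alarms suffice, and the unused ones are set to $L+1$. The degrees telescope, so this run has conditional probability at least $((L+1)dD)^{-r}$. In this run a step is idle unless it has an alarm or raises the rank at $z$. Hence more than $L-D-r$ steps are idle. Comparing with the previous paragraph gives the bound.
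\end{proof}

\begin{proposition}\label{prop:band}
Fix $0<\eps<1$ and put $\delta=(\eps/8)^2/20$. Suppose $p\leq1/2$ and $k\log k=o(pk^2)$. With probability $1-\exp(-\Omega(pk^2))$, a $p$-random set liberates a generic pair $(A(X),B(X'))$ for all $\sigma$ and $\tau$ such that
\[m(\sigma),m(\tau)\leq\delta t\quad\text{and}\quad\ip\sigma\tau\leq(1-\eps/2)pk^2.\]
\end{proposition}

\begin{proof}
Put $\eta=\eps/8$ and $L=\lfloor(1-\eta)pk^2\rfloor$. The random set has at least $L$ elements with probability $1-\exp(-\Omega(pk^2))$. In that case it can be coupled to contain $L$ independent uniform positions.

Fix a type with $D=\ip\sigma\tau\geq1$, the case $D=0$ being trivial. Apply Lemma~\ref{lem:uniform} to $\Phi$ over the algebraic closure of $\mathbb R(X,X')$, where $z$ lists the $r\leq2k+2$ distinct eigenvalues and $d=6k^2$. By Lemma~\ref{lem:mds}, every pair of spectra of this type gives a point of $U$. We have $L-D-r\geq(3\eta-o(1))pk^2$ and $\eta L\leq\eta pk^2$. So separation fails for some pair of this type with probability at most $\exp(O(k\log k)-\Omega(pk^2))$. A union bound over the types and Remark~\ref{rem:delete} finish the proof.
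\end{proof}

\section{Linked paths as pieces}\label{sec:linked}

A \emph{system of $t$ linked paths} is a graph $\Gamma$ formed from $t$ disjoint paths, again called \emph{strands}, by adding one edge between every two strands. A member of $\sigma$ is \emph{repeated} if its value has multiplicity at least two. Let $h(\sigma)$ be the number of repeated members.

\begin{definition}
An \emph{arrangement} $\pi$ of $\sigma$ on $\Gamma$ partitions the strands into groups and splits $\sigma$ among the groups. Each group $T$ must receive a spectrum $\sigma_T$ with as many members as $T$ has vertices, at most one of which is a repeated member of $\sigma$. Let $\Z(\pi)$ be the set of direct sums $\bigoplus_TA_T$ with $A_T\in\Z(\Gamma[T],\sigma_T)$.
\end{definition}

\begin{lemma}\label{lem:component}
If $h(\sigma)<t$, then one irreducible component $\X(\sigma)$ of $\V(\Gamma,\sigma)$ contains $\Z(\pi)$ for every arrangement $\pi$. A generic member of $\X(\sigma)$ lies in $\mptn(\Gamma)$ and has the SSP.
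\end{lemma}

\begin{proof}
Consider a generic member of the irreducible set $\Z(\pi)$. Its summands have the SSP and nowhere zero eigenvectors. Two summands share at most one eigenvalue, so any edge between their groups separates them. As in the proof of Lemma~\ref{lem:glue}, this member has the SSP with respect to $\Gamma$. Hence $\Z(\pi)$ lies in exactly one component.

If $\pi'$ refines $\pi$, then $\Z(\pi')\subseteq\Z(\pi)$ by Lemma~\ref{lem:simple}, because the part of $\Z(\pi')$ on each group of $\pi$ is irreducible and contains a diagonal matrix. So $\pi$ and $\pi'$ give the same component. It therefore suffices to compare arrangements whose groups are single strands.

Such an arrangement has a \emph{free} strand, meaning one without a repeated member. Exchanging a member of a free strand with a member of another strand preserves the component, since the old and the new arrangement both refine the one that merges these two strands. By successively moving repeated members to free strands, we can bring them to any prescribed distinct strands. After that, any two nonrepeated members can be exchanged by at most three exchanges with a free strand. Thus all arrangements give the same component.

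This component contains a matrix with the SSP with respect to $\Gamma$. Every edge of $\Gamma$ lies inside a group of some arrangement with $t-1$ or $t$ groups, so its entry does not vanish identically. The last assertion follows.
\end{proof}

Now let $\sigma$ and $\tau$ be placed on two systems of $t$ linked paths. In this section ``generic'' refers to $\X(\sigma)\times\X(\tau)$. Call a set of positions \emph{scattered} if their rows lie in distinct strands and their columns lie in distinct strands.

\begin{lemma}\label{lem:scattered}
Let $D=\ip\sigma\tau$ and suppose $h(\sigma),h(\tau)<t-D$. Then every scattered set of $D$ positions separates a generic pair.
\end{lemma}

\begin{proof}
Let $B$ be generic in $\X(\tau)$. No nonzero vector in $\ker(B-\lambda I)$ vanishes on $m_\tau(\lambda)$ coordinates from distinct strands. Indeed, $\X(\tau)$ contains a diagonal matrix that has $\lambda$ in exactly these coordinates and has the other repeated members in further distinct strands.

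Share out the $D$ positions among the members of $\sigma$, giving $m_\tau(\lambda)$ positions to each member with value $\lambda$. For each member that receives positions, form a group from the strands containing their rows, and place the member in that group. Each of the other $t-D$ strands is a group on its own. Put the remaining repeated members in distinct groups of this second kind, and fill all groups with the members that are left. This is an arrangement $\pi$. Let $A$ be generic in $\Z(\pi)\subseteq\X(\sigma)$.

Suppose $Y\in\R(A,B)$ vanishes on the scattered set. A group of the second kind shares no eigenvalue with $B$, so its rows in $Y$ are zero. A group of the first kind shares exactly one eigenvalue $\lambda$ with $B$. Its rows form a matrix ${\bf x}{\bf y}\trans$ with ${\bf x}$ nowhere zero and ${\bf y}\in\ker(B-\lambda I)$. The vector ${\bf y}$ vanishes on $m_\tau(\lambda)$ coordinates from distinct strands, so it is zero. Thus the set separates $(A,B)$, and hence a generic pair.
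\end{proof}

\begin{proposition}\label{prop:linked}
Fix $0<\eps<1$. Suppose $pk^2\to\infty$, $pk^2=o(t)$ and $t=o(k)$, and suppose all strands have at least $\lfloor k/t\rfloor$ vertices. With probability $1-\exp(-\Omega(pk^2))$, a $p$-random set liberates a generic pair for all $\sigma$ and $\tau$ such that
\[h(\sigma),h(\tau)\leq t/2\quad\text{and}\quad\ip\sigma\tau\leq(1-\eps/2)pk^2.\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scattered}, it suffices to find $L=\lfloor(1-\eps/2)pk^2\rfloor+1$ scattered positions in the random set. Examine positions one at a time, skipping those that share a row strand or a column strand with a position already found. If fewer than $L$ are found, then at least $(t-L)^2\lfloor k/t\rfloor^2=(1-o(1))k^2$ positions have been examined. The Chernoff bound gives the result.
\end{proof}

\section{Random graphs}\label{sec:random}

We find the sparse pieces by a standard application of Theorem~\ref{thm:fknp}; compare \cite[Section~7]{FKNP}.

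\begin{lemma}\label{lem:embed}
Let $\rho\geq1$ and $1\leq\Delta\leq n/\eu^2$. Let $H$ have $n$ vertices and maximum degree at most $\Delta$. Suppose each connected subgraph of $H$ with $v$ vertices has at most $\rho(v-1)$ edges. If $p\geq K(\eu^2\Delta/n)^{1/\rho}\log n$, then a.a.s.\ $G(n,p)$ contains a copy of $H$.
\end{lemma}

\begin{proof}
Let $S$ be an edge set contained in some copy of $H$, covering $v$ vertices and having $c$ components. Then $|S|\leq\rho(v-c)$ and $v\leq2(v-c)$. There are at most $n^c\Delta^{v-c}$ embeddings of $S$ in $H$. So a random copy of $H$ contains $S$ with probability at most
\[\frac{n^c\Delta^{v-c}}{n(n-1)\cdots(n-v+1)}\leq\eu^v\Big(\frac\Delta n\Big)^{v-c}\leq\Big(\frac{\eu^2\Delta}{n}\Big)^{|S|/\rho}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A.a.s.\ $|E(G)|=(1+o(1))pn^2/2$. Also $\ip\sigma\sigma=n+2\sum_i\binom{m_i}2$ and $n=o(pn^2)$. After decreasing $\eps$, it suffices to prove for $0<\eps<1$ that a.a.s.\ $G$ realizes with the SSP all $\sigma$ such that
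\[|\sigma|=n\quad\text{and}\quad\ip\sigma\sigma\leq(1-\eps)pn^2.\]
Put $\ell=\log n$, $\delta=(\eps/8)^2/20$ and $p_0=\delta^2/4$. By passing to subsequences we may assume that $p$ stays in one row of Table~\ref{table}.

In each case we will choose an integer $k_0$ with $k_0\to\infty$ and $k_0=o(n)$. Put $N=\lfloor n/k_0\rfloor$ and $k=\lfloor n/N\rfloor$. Then $k\sim k_0$, and $k=k_0$ when $k_0=o(\sqrt n)$. We use $N$ pieces, of which $n-kN$ have order $k+1$ and the rest have order $k$.

Write $\sigma$ in increasing order, row by row, into an array with $N$ columns, leaving the end of the last row blank. Let $\sigma_a$ be column $a$. Each $m_{\sigma_a}(\lambda)$ is $m_\sigma(\lambda)/N$ rounded up or down. So if $pk\to\infty$, then for all $a$ and $b$, equal or not,
\begin{equation}\label{eq:share}
\ip{\sigma_a}{\sigma_b}\leq\frac{\ip\sigma\sigma}{N^2}+2(k+1)\leq\Big(1-\frac{3\eps}4\Big)pk^2.
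\end{equation}

\medskip\noindent\emph{Case 1: $p\geq p_0$.}
There is a finite subset of $(0,1)$, depending only on $\eps$, that contains some $p'$ with $(1-\eps/2)p\leq p'\leq p$. Then $(1-\eps)p\leq(1-\eps/2)p'$. By Theorem~\ref{thm:super}, it is therefore enough to treat an arbitrary fixed $p\in(0,1)$ and an arbitrary fixed $\eps$. Put
\[k_0=\lfloor\tfrac12\log_{1/p}n\rfloor\ \text{ if }p\leq1/2,\qquad k_0=\lfloor\log_2n\rfloor\ \text{ if }p>1/2.\]
In both cases $p^k\geq n^{-1+c'}$ for a constant $c'>0$.

Split the vertices into classes $U_1,\ldots,U_k$ of size $N$ and a class $U_{k+1}$ of size $n-kN$. We grow $N$ cliques, starting from the vertices of $U_1$. At stage $j\leq k$ the cliques have $j$ vertices. For each clique and each $v\in U_{j+1}$, we ask only whether $v$ is adjacent to the whole clique. The answers form a random bipartite graph with edge probability $p^j\geq n^{-1+c'}$. By Hall's theorem and a union bound, it has a matching covering $U_{j+1}$ with probability $1-\exp(-n^{\Omega(1)})$; see \cite[Section~4.1]{JLR}. We extend the cliques along such a matching. A.a.s.\ all stages succeed.

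Condition on all the answers. The vertex pairs between two final cliques consist of unexamined pairs and of independent blocks, one block for each question. There are at most two blocks of each size $j$. Each block is conditioned either to consist entirely of edges or not to do so. Conditioning of the first kind does not raise the probability of a decreasing event. Conditioning of the second kind multiplies it by at most
\[\prod_{j\geq1}(1-p^j)^{-2}=O(1).\]
The failure event in Proposition~\ref{prop:complete}, with $\gamma=\eps p/4$, is decreasing. By the choice of $k_0$ its probability is $o(n^{-2})$. So a.a.s.\ it occurs for no two cliques. For any $\sigma$, the spectra $\sigma_a$ satisfy the hypotheses of that proposition by \eqref{eq:share}. Choose generic matrices $A_a$ with these spectra and apply Lemma~\ref{lem:glue}.

\medskip
In the other two cases, take $G\supseteq G_1\cup G_2$ with independent $G_i=G(n,p_i)$, where $p_1=\eps p/4$ and $p_2=(1-\eps/4)p$. We find the pieces in $G_1$ and use the edges of $G_2$ between them. Note that $(1-3\eps/4)p\leq(1-\eps/2)p_2$.

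\medskip\noindent\emph{Case 2: $\ell^{-3/2}\leq p<p_0$.}
Put $t=\lfloor\ell^{0.9}\rfloor$ and $k_0=\lfloor\delta t/\sqrt p\rfloor$. Then $t\leq k\leq\ell^{1.65}$ and $pk^2\sim\delta^2\ell^{1.8}$, so $k\log k=o(pk^2)$. By \eqref{eq:share} with $a=b$, we have $m(\sigma_a)\leq\sqrt p\,k\leq\delta t$.

Let $H$ be the disjoint union of $N$ graphs $P^t$ of the required orders. Lemma~\ref{lem:embed} applies to $G_1$ with $\rho=t$ and $\Delta=2t$, because $(2\eu^2t/n)^{1/t}=\exp(-(1+o(1))\ell^{0.1})$. Fix a copy of $H$ in $G_1$. The failure probability in Proposition~\ref{prop:band} is $\exp(-\Omega(\ell^{1.8}))=o(n^{-2})$, so a.a.s.\ its conclusion holds in $G_2$ for every two pieces. By Lemmas~\ref{lem:bandssp} and~\ref{lem:mds}, generic summands lie in $\mptn(P^t)$ and have the SSP. Lemma~\ref{lem:glue} now realizes every $\sigma$.

\medskip\noindent\emph{Case 3: $C\ell/n\leq p<\ell^{-3/2}$.}
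Put $t=\lceil\ell^{1.04}\rceil$ and $k_0=\lceil\ell^{0.51}/\sqrt p\rceil$. Then $pk^2\sim\ell^{1.02}=o(t)$, and $k\geq\ell^{1.26}$, so $t=o(k)$. Let $H$ be a disjoint union of $N$ systems of $t$ linked paths, of the required orders, whose strands have $s$ or $s+1$ vertices, where $s=\lfloor k/t\rfloor$. On each strand, spread the $t-1$ ends of linking edges evenly. We have $t/s=O(\sqrt p\,\ell^{1.57})$.

If $p\geq\ell^{-6}$, we may take $\rho=\Delta=O(\ell^{0.82})$ in Lemma~\ref{lem:embed}. Then $(\eu^2\Delta/n)^{1/\rho}\leq\exp(-\Omega(\ell^{0.18}))$, so the lemma applies to $G_1$.

If $p<\ell^{-6}$, then $s/t=\Omega(\ell^{1.43})$. So $\Delta=3$, and each segment of a strand between consecutive ends has at least $\ell$ interior vertices. A connected subgraph with $v$ vertices contains at most $(v-1)/\ell$ whole segments, and deleting one edge from each of them leaves a forest. So we may take $\rho=1+1/\ell$. Since $(3\eu^2/n)^{1/\rho}\leq3\eu^3/n$, Lemma~\ref{lem:embed} applies to $G_1$ when $C=12\eu^3K/\eps$.

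Fix a copy of $H$ in $G_1$. A.a.s.\ the conclusion of Proposition~\ref{prop:linked} holds in $G_2$ for every two pieces, since $\exp(-\Omega(pk^2))=o(n^{-2})$. By Lemmas~\ref{lem:component} and~\ref{lem:glue}, it only remains to split any given $\sigma$ so that
\begin{equation}\label{eq:design}
\ip{\sigma_a}{\sigma_b}\leq\Big(1-\frac{3\eps}4\Big)pk^2\ \text{ for }a\neq b,\qquad h(\sigma_a)\leq t/2.
\end{equation}
This task does not involve the graph. Permute each row of the array, including its blanks, independently and uniformly at random, and let $\sigma_a$ now denote the new column $a$. Each value fills some whole rows and meets at most two others, so $m_{\sigma_a}(\lambda)\leq m_\sigma(\lambda)/N+2$.

Put $\theta=\eps/40$, and call $\lambda$ \emph{rare} if $m_\sigma(\lambda)<2N/\theta$. A value that is not rare contributes at most $(1+\theta)^2m_\sigma(\lambda)^2/N^2$ to $\ip{\sigma_a}{\sigma_b}$. For the rare values, consider
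\[T_a=\sum_{\lambda\text{ rare}}m_{\sigma_a}(\lambda)\frac{m_\sigma(\lambda)}N,\qquad T_{ab}=\sum_{\lambda\text{ rare}}m_{\sigma_a}(\lambda)m_{\sigma_b}(\lambda).\]
Here $T_a$ is a sum of independent variables in $[0,2/\theta+2]$, one for each row, with mean $\sum_{\text{rare}}m_\sigma(\lambda)^2/N^2\leq pk^2$. Given column $a$, the variable $T_{ab}$ is also such a sum, with mean at most $T_aN/(N-1)$. Apply the Chernoff bound to $T_a$ and then to $T_{ab}$, each time with deviation $\theta pk^2$. With probability $1-o(n^{-2})$ we obtain
\[\ip{\sigma_a}{\sigma_b}\leq\big((1+\theta)^2(1-\eps)+2\theta+o(1)\big)pk^2\leq\Big(1-\frac{3\eps}4\Big)pk^2.\]

A value with $m_\sigma(\lambda)\geq N$ contributes at most $3m_\sigma(\lambda)^2/N^2$ to $h(\sigma_a)$, so these values contribute at most $3pk^2$ in all. Any other value can be repeated in column $a$ only if it straddles two consecutive rows. It then occurs twice with probability at most $m_\sigma(\lambda)^2/N^2$. At most one value straddles each boundary between rows. The events at even boundaries are independent, as are those at odd boundaries. By the Chernoff bound, at most $2pk^2$ events of each parity occur, with probability $1-o(n^{-2})$. In that case $h(\sigma_a)\leq11pk^2\leq t/2$.

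By a union bound over $a$ and $b$, some choice of the permutations satisfies \eqref{eq:design}. This completes the proof.
\end{proof}

\begin{corollary}\label{cor:q}
Let $G=G(n,p)$.
\begin{enumerate}
\item[\rm(1)] If $p\in(0,1)$ is fixed, then a.a.s.\ $\lceil1/p\rceil\leq q_S(G)\leq\lfloor1/p\rfloor+1$. In particular, almost every graph has $q(G)\leq3$, and for $p>1/2$ a.a.s.\ $\mptn(G)$ contains an orthogonal matrix.
\item[\rm(2)] If $p\to0$ and $np/\log n\to\infty$, then a.a.s.\ $q_S(G)=(1+o(1))/p$.
\end{enumerate}
\end{corollary}

\begin{proof}
A spectrum with $q$ values has $\ip\sigma\sigma\geq n^2/q$, so \eqref{eq:count} gives the lower bounds. For the upper bounds, apply Theorem~\ref{thm:main} to spectra with nearly equal multiplicities. For an orthogonal matrix, take the values $1$ and $-1$.
\end{proof}

When $p$ is close to one, a matching converse holds without the SSP. Its proof is the counting of zero patterns used in \cite{HHMS}.

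\begin{corollary}\label{cor:nearone}
Let $0<\eps<1$, and let $p<1$ be fixed and sufficiently close to one. A.a.s.\ the following holds for all spectra $\sigma$ of size $n$. If $n-m(\sigma)\geq(1+\eps)(1-p)n/2$, then $\sigma$ occurs in $\mptn(G(n,p))$. If $n-m(\sigma)\leq(1-\eps)(1-p)n/2$, then it does not.
\end{corollary}

\begin{proof}
In the first case put $c=(1+\eps)(1-p)/2$. Then $\ip\sigma\sigma/n^2\leq(1-c)^2+c^2<p$, and Theorem~\ref{thm:main} applies.

In the second case put $c=(1-\eps)(1-p)/2$ and $r=\lfloor cn\rfloor$. A realization of $\sigma$, shifted by a scalar matrix, has rank at most $r$. It therefore equals $U\trans U$ for a complex $r\times n$ matrix $U$. By \cite{RBG}, a list of $a$ polynomials of degree at most two in $b$ variables has at most $\binom{2a+b}{b}$ zero patterns. So at most $\binom{n^2+rn}{rn}\leq(2\eu/c)^{cn^2}$ graphs arise in this way. A graph with the typical number of nonedges has probability at most $(1-p)^{(1+o(1))(1-p)n^2/2}$. The product of these two bounds tends to zero when $p$ is close enough to one.
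\end{proof}

\section{Conclusion}

For small graphs and for trees, realizability can depend on the order of the multiplicities and on relations among the eigenvalues. For a random graph, outside a window of relative width $o(1)$, realizability with the SSP is decided by the single inequality \eqref{eq:count}.

Two questions remain open. The first is what happens inside the window. A spectrum with two eigenvalues of equal multiplicity lies in it when $p=1/2$, so our results do not decide between $q(G)=2$ and $q(G)=3$ for a typical graph. The second is whether matrices without the SSP can exceed \eqref{eq:count} by a constant factor on a random graph. Corollary~\ref{cor:nearone} limits this possibility as $p\to1$. A negative answer for every $p$ would make Theorem~\ref{thm:main} an asymptotic solution of the unrestricted IEP-$G$ for random graphs.

\end{document}
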